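\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\fO}{\mathfrak O}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\let\emptyset\varnothing
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\Ram}{Ram}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Dih}{Dih}

\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
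\numberwithin{equation}{section}

\title[Simply transitive quaternionic lattices]{Simply transitive
quaternionic lattices from dihedral and affine groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mendel and Yu showed that every maximal order of class number one in a
totally definite quaternion algebra gives rise to congruence lattices
that are simply transitive on the vertices of products of Bruhat--Tits
trees. Their proof runs a computer search for complementary subgroups
over the Kirschmer--Voight list of such orders. We give a short proof
by hand from the same list. The only invariant of the unit group that
we need is its order, which the mass formula determines. Two elementary
constructions, one in a dihedral group and one in $\PGL_2(\bF_q)$, then
produce the lattices.
\end{abstract}

\maketitle

\section{Introduction}

The Ramanujan graphs of Margulis \cite{Mar} and
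Lubotzky--Phillips--Sarnak \cite{LPS} are Cayley graphs because a
congruence group of Hamilton quaternions is simply transitive on the
vertices of a Bruhat--Tits tree. Transitivity comes from class number
one, and a congruence condition modulo $2$ removes the vertex
stabilizer.

The first of these two steps is quite general. Let $B$ be a totally
definite quaternion algebra over a totally real field $K$ with ring of
integers $\fo$, and let $\fO\subseteq B$ be a maximal order of class
number one. If $S$ is a finite set of primes at which $B$ splits, put
\[
  \Gamma_S=\fO[1/S]^\times/\fo[1/S]^\times,
  \qquad
  \cT_S=\prod_{\fp\in S}\cT(K_\fp),
\]
where $\cT(K_\fp)$ is the tree of $\PGL_2(K_\fp)$. Then $\Gamma_S$ is
transitive on the vertices of $\cT_S$, with finite stabilizers.
Lubotzky \cite[Remark 7.4.4]{Lub} raised the problem of removing these
stabilizers. Mendel and Yu \cite{MY} solve it up to commensurability,
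and the purpose of this paper is to give a simpler proof of their
theorems. In the first two statements, $K$, $B$ and $\fO$ are as above.

\begin{thmABC}[Mendel--Yu]\label{A}
For every prime $\fp$ outside a finite set, some congruence lattice
$\Gamma\leq\PGL_2(K_\fp)$ commensurable with $\Gamma_{\{\fp\}}$ is
simply transitive on the vertices of $\cT(K_\fp)$. Its congruence
quotients yield infinitely many Ramanujan Cayley graphs of degree
$N\fp+1$, with generators obtained from elements $\alpha\in\fO$ such
that $\Nrd(\alpha)\fo=\fp$.
\end{thmABC}

The generators are described exactly in Section~\ref{sec:graphs}. The
lattice in Theorem~\ref{A} is the case $S=\{\fp\}$ of the main result.

\begin{thmABC}[Mendel--Yu]\label{B}
There is a finite set of primes $\Sigma$, containing those ramified in
$B$, with the following property. For each finite set of primes $S$
disjoint from $\Sigma$, some congruence lattice
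$\Gamma\leq\prod_{\fp\in S}\PGL_2(K_\fp)$ commensurable with $\Gamma_S$
is simply transitive on the vertices of $\cT_S$.
\end{thmABC}

Our $\Sigma$ contains at most one split prime. Choosing the primes in
$S$ to have equal norm gives a further consequence.

\begin{thmABC}[Mendel--Yu]\label{C}
Let $1\leq s\leq5$. Infinitely many quaternionic $S$-arithmetic
lattices over number fields are simply transitive on the vertices of a
product of $s$ trees of equal valency.
\end{thmABC}

Earlier cases over $\bQ$ include discriminant $2$ \cite{Mar,LPS} and
discriminant $13$, treated by Chiu \cite{Chiu}. Over function fields,
Stix--Vdovina \cite{SV} and Rungtanapirom--Stix--Vdovina \cite{RSV}
obtain simply transitive lattices by splitting off a dihedral vertex
stabilizer. Mendel and Vdovina \cite{MV} have since used \cite{MY} to
build torsion-free families in characteristic zero.

The proof in \cite{MY} starts from the classification of class number
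one orders by Kirschmer and Voight \cite{KV}. For each order, it uses
Magma to compute the vertex stabilizer, to construct finite congruence
quotients, and to search these quotients for a complement of the
stabilizer. We keep the classification, which is itself
computer-assisted, and we keep two ideas from \cite{MY}: the reduction
to complements, and the device of inverting a ramified prime. The
tables of \cite{MY} also guided our choice of auxiliary primes. The use
of ramified primes was proposed by Lubotzky, and \cite[Section 5]{MY}
gives a sufficient condition at such primes using Hall's theorem.

What is new here is that none of these computations is needed.
Propositions~\ref{ram} and~\ref{split} produce complements from
numerical conditions on the order of the stabilizer and, in two cases,
one quadratic residue symbol. That order follows from the mass formula
and the trivial bound $\zeta_K(2)>1$. We never need a basis of $\fO$ or
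the isomorphism type of its unit group. We do not address the further
results of \cite{MY} on classifying complements and on torsion.

Section~\ref{sec:prelim} recalls the facts we use and determines the
order of the unit group. Section~\ref{sec:trees} gives the criterion
for simple transitivity. Section~\ref{sec:complements} contains the two
constructions, and Section~\ref{sec:choice} deduces Theorems~\ref{B}
and~\ref{C} from them. Theorem~\ref{A} is completed in
Section~\ref{sec:graphs}. The Kirschmer--Voight list is reproduced in
Appendix~\ref{app}.

One example already shows how the argument works. Let
$K=\bQ(\cos(2\pi/7))$, and let $B$ ramify at the prime $\fr$ of norm
$7$ and at no other finite prime. The vertex stabilizer in
$\Gamma_{S\cup\{\fr\}}$ has order $28$. Modulo the inert prime $3$, it
acts faithfully on the $28$ points of $\bP^1(\bF_{27})$ by matrices of
square determinant. A point stabilizer in $\PGL_2(\bF_{27})$ has order
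$27\cdot26$, so only an involution could have a fixed point. But an
involution with a fixed point has determinant $-a^2$, which is not a
square in $\bF_{27}$. The action on the projective line is therefore
simply transitive, and we may take for $\Gamma$ the group of elements
that are upper triangular modulo $3$.

\begin{nota}
The following conventions are in force throughout.
\begin{enumerate}
\item $K$, $B$ and $\fO$ are as above. The field $K$ has degree $n$ and
discriminant $d$.
\item $\Ram_f(B)$ is the set of finite primes ramified in $B$. Unless
an extension of fields is named, \emph{split} and \emph{ramified} refer
to $B$.
\item $D=\prod N\fr$ and $\Phi=\prod(N\fr-1)$, with both products over
$\fr\in\Ram_f(B)$.
\item $w=\#(\fO^\times/\fo^\times)$, and a superscript $1$ denotes
elements of reduced norm $1$.
\item $\Dih_m$ is the dihedral group with $m$ rotations and $m$
reflections, for $m\geq1$.
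\end{enumerate}
\end{nota}

\section{Quaternion preliminaries}\label{sec:prelim}

Our general reference is Voight \cite{Voi}.

\subsection{Quaternions over local fields}

Let $\fq$ be a split prime of norm $q$ and residue characteristic $p$.
Since $\fO_\fq\cong M_2(\fo_\fq)$, there is a reduction map
\[
  \rho_\fq:\fO_\fq^\times/\fo_\fq^\times\longrightarrow\PGL_2(\bF_q),
\]
whose kernel is a pro-$p$ group.

Now let $\fr$ be a ramified prime of norm $q$ and residue
characteristic $p$. The order $\fO_\fr$ is the valuation ring of
$v_\fr\circ\Nrd$. It has a uniformizer $j$ with $j^2\in K_\fr$, and
conjugation by $j$ induces $x\mapsto x^q$ on the residue field
$\bF_{q^2}$ \cite[Chapter 13]{Voi}. This automorphism inverts the cyclic
group $\bF_{q^2}^\times/\bF_q^\times$. Dividing by the image of
$1+j\fO_\fr$ therefore gives a map
\[
  \delta_\fr:B_\fr^\times/K_\fr^\times\longrightarrow\Dih_{q+1},
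\]
again with pro-$p$ kernel. An element $\alpha$ maps to a reflection
exactly when $v_\fr(\Nrd\alpha)$ is odd.

\subsection{Consequences of class number one}

\begin{lem}\label{one}
Every ideal of $\fo$ has a totally positive generator, and every
totally positive unit is a square. In particular,
$\fO^\times/\fo^\times=\fO^1/\{\pm1\}$. Moreover, the order of any
finite subgroup of $B^1$ divides $2w$.
\end{lem}

\begin{proof}
Each prime of $\fo$ is the reduced norm of a right ideal $\alpha\fO$,
and $\Nrd\alpha$ is totally positive. So the narrow class number of $K$
is one. This number is the class number times the index of the unit
squares among the totally positive units, which gives the assertions
about units. If $F\leq B^1$ is finite, write the right ideal
$\sum_{g\in F}g\fO$ as $\alpha\fO$. Then
$\alpha^{-1}F\alpha\leq\fO^1$.
\end{proof}

\subsection{The order of the unit group}

We quote three results.
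\begin{enumerate}
\item The pairs $(d,D)$ that occur for maximal orders of class number
one are exactly the $34$ pairs in Table~\ref{list}, and among these $d$
determines $K$ \cite[Section 8]{KV}.
\item A totally imaginary quadratic extension $L/K$ embeds in $B$ if no
prime of $\Ram_f(B)$ splits in $L$ \cite[Section 14.6]{Voi}.
\item When $\fO$ and $K$ have class number one, Eichler's mass formula
\cite[Section 26.1]{Voi} reads
\begin{equation}\label{mass}
  w\,\Phi=\frac{b_K}{\zeta_K(2)},
  \qquad\text{where}\quad b_K=\frac{(2\pi)^{2n}}{2d^{3/2}}.
\end{equation}
\end{enumerate}

\begin{lem}\label{orders}
We have $w=c/\Phi$, where $c$ is the integer attached to $K$ in
Table~\ref{list}.
\end{lem}

\begin{proof}
By \eqref{mass}, the integer $w\Phi$ depends only on $K$ and is less
than $b_K$. In every row $b_K<2c$. It thus suffices to show that
$c\mid w\Phi$, and we may use any of the algebras listed over $K$ to do
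so.

For $d=1,5,8,49,81,148,169$, the integer $c$ is the least common
multiple of the values of $\Phi$ in its row, and we are done. For the
other fields we apply Lemma~\ref{one} to a finite subgroup of $B^1$.

By (2), the field $K(\sqrt{-1})$ embeds in $B$ if $D=1$ or $3$, and then
$2\mid w$. Likewise $K(\sqrt{-3})$ embeds if $D=1$, $2$ or $5$, and then
$3\mid w$. This settles $d=17,316,321,2777,24217$.

For $d=13,725,1957$, the degree $n$ is even and $2$ is inert in $K$.
Hence the Hamilton algebra $(-1,-1)_K$ is the algebra with $D=1$. It
contains the $24$ Hurwitz units, so $12\mid w$. If $d=725$, then
$\sqrt5\in K$, so (2) also gives a fifth root of unity in $B$, and
$60\mid w$.
\end{proof}

\section{Arithmetic groups acting on products of trees}\label{sec:trees}

For any finite set of primes $R$, we regard
$\Gamma_R=\fO[1/R]^\times/\fo[1/R]^\times$ as a subgroup of
$B^\times/K^\times$. For an ideal $\fa$ prime to $R$, let
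$\Gamma_R(\fa)$ be the kernel of its reduction to
$(\fO/\fa\fO)^\times/(\fo/\fa)^\times$.

From now on, $S$ is a finite set of split primes, which we may assume
to be nonempty. The set $T$ is either empty or consists of one ramified
prime $\fr$. In the latter case, fix $\beta\in\fO$ with
$\Nrd(\beta)\fo=\fr$. Scaling by a generator of $\fr$ shows that an
element of $\Gamma_{S\cup\{\fr\}}$ lies in $\Gamma_S$ exactly when its
reduced norm has even valuation at $\fr$. The same holds with $S$
replaced by $\emptyset$. Thus
\begin{equation}\label{index}
  [\Gamma_{S\cup\{\fr\}}:\Gamma_S]=2,\qquad
  \Gamma_{\{\fr\}}=\Gamma_\emptyset\sqcup\Gamma_\emptyset\beta,\qquad
  \#\Gamma_T=2^{\#T}w.
\end{equation}

We call $\Gamma\leq\Gamma_{S\cup T}$ a \emph{complement} if
\[
  \Gamma\cap\Gamma_T=1
  \qquad\text{and}\qquad
  [\Gamma_{S\cup T}:\Gamma]\leq\#\Gamma_T.
\]
The next lemma is the reduction used in \cite{MY}.

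\begin{lem}\label{criterion}
A complement is simply transitive on the vertices of $\cT_S$.
\end{lem}

\begin{proof}
The vertex set is
$\prod_{\fp\in S}B_\fp^\times/K_\fp^\times\fO_\fp^\times$. Let $x_0$ be
the trivial coset. Given a vertex represented by $(g_\fp)$, form the
right ideal whose completions are $g_\fp\fO_\fp$ for $\fp\in S$ and
$\fO_\fp$ for $\fp\notin S$. A generator of this ideal lies in
$\fO[1/S]^\times$ and carries $x_0$ to the given vertex. So
$\Gamma_{S\cup T}$ is transitive.

If $\alpha\in\fO[1/(S\cup T)]^\times$ fixes $x_0$, then scaling by
generators of the primes of $S$ makes it a unit at each of them. The
stabilizer of $x_0$ is therefore $\Gamma_T$.

If $\Gamma$ is a complement, the cosets $\Gamma\nu$ for
$\nu\in\Gamma_T$ are distinct, and so they exhaust $\Gamma_{S\cup T}$.
Hence $\Gamma$ is transitive, with trivial stabilizer.
\end{proof}

\section{Complementary subgroups}\label{sec:complements}

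\subsection{Complements at a ramified prime}

Put $m=w$ if $w$ is odd, and $m=2w$ if $w$ is even.

\begin{prop}\label{ram}
Let $T=\{\fr\}$, and suppose that $N\fr+1=mk$ for an integer $k$ prime
to $w$. Let $\psi:\Gamma_{S\cup T}\to\Dih_m$ be $\delta_\fr$ followed
by the quotient by the rotation subgroup of order $k$. Then
$\psi^{-1}(H)$ is a complement for some $H\leq\Dih_m$ of order at most
$2$.
\end{prop}

\begin{proof}
The elements of $\Gamma_\emptyset\beta$ map to reflections. So the
kernel of $\psi$ on $\Gamma_T$ lies in $\Gamma_\emptyset$, and its
order divides $w$. Every prime factor of that order also divides
$k\,N\fr$, which is prime to $w$ because $w\mid N\fr+1$. Hence $\psi$
is injective on $\Gamma_T$, and the image consists of $w$ rotations and
$w$ reflections.

If $m=w$, take $H=1$. If $m=2w$, let $H$ be generated by one of the $w$
remaining reflections. In both cases $H$ has index $2w=\#\Gamma_T$ and
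meets $\psi(\Gamma_T)$ trivially.
\end{proof}

For odd $w$ this complement is $\ker\psi$, so it lies in $\Gamma_S$.

\subsection{Complements at a split prime}

\begin{prop}\label{split}
Let $\fq\notin S$ be a split prime of norm $q$, and let
$H\leq\PGL_2(\bF_q)$ have index $\#\Gamma_T$. Assume one of
\begin{itemize}
\item[(a)] $\gcd(q,\#\Gamma_T)=1$;
\item[(a$'$)] $T=\emptyset$, $w\mid12$, and $\fq$ is unramified in
$K/\bQ$;
\end{itemize}
and one of
\begin{itemize}
\item[(b)] $\gcd(\#H,\#\Gamma_T)=1$;
\item[(b$'$)] $\gcd(\#H,\#\Gamma_T)=2$, the group $H$ is upper
triangular, $q\equiv3\bmod4$, and, if $T=\{\fr\}$, a totally positive
generator of $\fr$ is a square modulo $\fq$.
\end{itemize}
Then $\rho_\fq^{-1}(H)\cap\Gamma_{S\cup T}$ is a complement.
\end{prop}

\begin{proof}
We first show that $\rho_\fq$ is injective on $\Gamma_T$. Under (a),
this holds because its kernel is pro-$p$ with $p\mid q$. Under (a$'$),
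we argue as in Minkowski's lemma. If the kernel on $\Gamma_\emptyset$
were nontrivial, it would contain an element of order $2$ or $3$. By
Lemma~\ref{one}, this element is represented by some $u\in\fO^1$, and
then $\trd u\in\{0,\pm1\}$. Modulo $\fq$, the element $u$ is a scalar
of square $1$, so after a change of sign $1-u\in\fq\fO$. Thus $\fq^2$
divides
\[
  \Nrd(1-u)=2-\trd u\in\{1,2,3\},
\]
which is impossible as $\fq$ is unramified in $K/\bQ$.

It remains to show that $\rho_\fq(\Gamma_T)\cap H=1$. This is clear
under (b). Under (b$'$), the intersection has order at most $2$. An
involution in $H$ is represented by a triangular matrix of trace zero.
Its determinant has the form $-a^2$, which is not a square since
$q\equiv3\bmod4$. On the other hand, by Lemma~\ref{one} and
\eqref{index}, every element of $\Gamma_T$ has a representative whose
reduced norm is $1$ or the given generator of $\fr$. Both are squares
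modulo $\fq$.
\end{proof}

\section{Choosing the complements}\label{sec:choice}

We now find a complement for each pair $(d,D)$, taking $w$ from
Lemma~\ref{orders}.

\subsection{The ramified cases}

Proposition~\ref{ram} applies to the following twenty pairs.
\begin{center}
\begin{tabular}{lcccc}
\toprule
$(d,D)$ & $w$ & $N\fr$ & $m$ & $k$\\
\midrule
$(1,13),(8,50),(81,37),(148,13),(169,13)$ & 1 & any & 1 & $N\fr+1$\\
$(13,12),(321,3)$ & 2 & 3 & 4 & 1\\
$(5,44),(81,19),(49,43)$ & 2 & $11,19,43$ & 4 & $3,5,11$\\
$(8,18),(316,2)$ & 3 & 2 & 3 & 1\\
$(1,5),(148,5),(169,5),(24217,5)$ & 3 & 5 & 3 & 2\\
$(49,29)$ & 3 & 29 & 3 & 10\\
$(8,14)$ & 4 & 7 & 8 & 1\\
$(5,20)$ & 5 & 4 & 5 & 1\\
$(49,13)$ & 7 & 13 & 7 & 2\\
\bottomrule
\end{tabular}
\end{center}

\subsection{The split cases}

Proposition~\ref{split} applies to thirteen more. We write upper
triangular elements as affine maps of $\bF_q$, with $a$ ranging over
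$\bF_q^\times$ and $b$ over $\bF_q$.
\begin{center}
\begin{tabular}{lccclc}
\toprule
$(d,D)$ & $\#T$ & $\#\Gamma_T$ & $q$ & $H$ & $\#H$\\
\midrule
$(1,7)$ & 0 & 2 & 2 & $A_3\leq S_3\cong\PGL_2(\bF_2)$ & 3\\
$(1,3),(17,1),(2777,1)$ & 0 & 6 & 2 & trivial & 1\\
$(1,2),(13,1),(1957,1)$ & 0 & 12 & 3 & $x\mapsto\pm x$ & 2\\
$(8,1)$ & 0 & 24 & 7 & $x\mapsto\pm x+b$ & 14\\
$(5,1),(725,1)$ & 0 & 60 & 11 & $x\mapsto\pm x+b$ & 22\\
$(148,2)$ & 1 & 24 & 5 & $x\mapsto x+b$ & 5\\
$(49,8)$ & 1 & 24 & 7 & $x\mapsto\pm x+b$ & 14\\
$(49,7)$ & 1 & 28 & 27 & $x\mapsto ax+b$ & 702\\
\bottomrule
\end{tabular}
\end{center}
Appendix~\ref{app} exhibits a prime $\fq$ of norm $q$ in each field.
It is split because $\gcd(q,D)=1$. Every row has
$\#H\cdot\#\Gamma_T=q^3-q$. The first three rows satisfy (a$'$), since
$q\nmid d$, and the others satisfy (a). The rows with $\#H$ odd satisfy
(b).

The remaining rows satisfy (b$'$), where the residue condition concerns
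only the last two. For $(49,8)$, the prime $\fr$ is generated by $2$,
a square modulo $7$. For $(49,7)$, we have $\fq=3\fo$, and a totally
positive generator of $\fr$ has norm $7\equiv1\bmod3$. Its residue
$r\in\bF_{27}$ thus satisfies $r^{13}=N_{\bF_{27}/\bF_3}(r)=1$, so it
is a square.

\subsection{The remaining case}

For $(d,D)=(81,3)$ we use one prime of each kind. Let $T=\{\fr\}$ with
$N\fr=3$, so that $\#\Gamma_T=36$. The kernel of
$\delta_\fr:\Gamma_T\to\Dih_4$ is a $3$-group and its image is a
$2$-group. The image therefore has order $4$, and so it misses some
reflection $\sigma$. Let $\fq=2\fo$, a split prime of norm $8$, and let
$H\leq\PGL_2(\bF_8)$ be the upper triangular subgroup, of order $56$
and index $9$. For $\fq\notin S$, put
\[
  \Gamma=\{\gamma\in\Gamma_{S\cup T}:
  \delta_\fr(\gamma)\in\langle\sigma\rangle,\ \rho_\fq(\gamma)\in H\}.
\]
This group has index at most $4\cdot9=36$. The intersection
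$\Gamma\cap\Gamma_T$ lies in $\ker\delta_\fr$, so it is a $3$-group.
It then embeds in $H$ under $\rho_\fq$, and hence is trivial. Thus
$\Gamma$ is a complement.

\subsection{The simply transitive lattices}

\begin{proof}[Proof of Theorem~\ref{B}]
The cases above cover all $20+13+1=34$ pairs. Let $\Sigma$ consist of
$\Ram_f(B)$ and the prime $\fq$, if one was used. For $S$ disjoint from
$\Sigma$ we have constructed a complement $\Gamma$, which is simply
transitive by Lemma~\ref{criterion}. It is a cocompact lattice, because
vertex stabilizers in $\prod_{\fp\in S}\PGL_2(K_\fp)$ are compact and
open.

Let $\fc$ be the product of the primes in $\Sigma$. The maps
$\delta_\fr$ and $\rho_\fq$ are trivial on $\Gamma_S(\fc)$, so
\begin{equation}\label{level}
  \Gamma_S(\fc)\leq\Gamma\leq\Gamma_{S\cup T}.
\end{equation}
Together with \eqref{index}, this shows that $\Gamma$ is a congruence
lattice commensurable with $\Gamma_S$.
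\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Infinitely many rational primes $p$ split completely in the quintic
field of Table~\ref{list}. For all but finitely many of them,
Theorem~\ref{B} applies to any set of $s$ primes above $p$. All the
resulting trees have valency $p+1$.
\end{proof}

\section{Ramanujan Cayley graphs}\label{sec:graphs}

The passage to graphs is standard, and uses the same spectral input as
\cite{MY}.

\begin{thm}[{Jordan--Livn\'e \cite[Theorem 3.1]{JL}, Blasius
\cite{Bla}}]\label{ramanujan}
Let $\fp$ be a split prime and $\fa$ a nonzero ideal prime to $\fp$.
Every eigenvalue $\lambda$ of the adjacency operator on
$\Gamma_{\{\fp\}}(\fa)$-invariant functions on the vertices of
$\cT(K_\fp)$ satisfies $\lambda=\pm(N\fp+1)$ or
$|\lambda|\leq2\sqrt{N\fp}$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $\fp\notin\Sigma$, and let $\Gamma$ be the lattice constructed for
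$S=\{\fp\}$. Let $A$ be the set of $N\fp+1$ elements of $\Gamma$ that
move $x_0$ to a neighbor. Then $A=A^{-1}$, and
$\gamma\mapsto\gamma x_0$ identifies the Cayley graph of $(\Gamma,A)$
with the tree.

Each neighbor is represented by a matrix in $M_2(\fo_\fp)$ whose
determinant has valuation one. The proof of Lemma~\ref{criterion}
therefore writes it as $\alpha x_0$, with $\alpha\in\fO$ and
$\Nrd(\alpha)\fo=\fp$. The corresponding element of $A$ lies in
$\alpha\Gamma_T$. After multiplying $\alpha$ on the right by a unit,
this element is $\alpha$ or $\alpha\beta$, and it is $\alpha$ whenever
$T=\emptyset$ or $w$ is odd. Thus $A$ consists of one generator for
each integral right $\fO[1/T]$-ideal of reduced norm $\fp$, exactly as
in \cite[Section 3]{MY}.

For $\fa$ prime to $\fp\fc$, put
$\Gamma(\fa)=\Gamma\cap\Gamma_{S\cup T}(\fa)$, a normal subgroup of
finite index. A nontrivial element of $\Gamma$ lies in only finitely
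many $\Gamma(\fa)$. Hence the groups $\Gamma/\Gamma(\fa)$ have
unbounded order, and $A\cup\{1\}$ injects into all but finitely many of
them. Their Cayley graphs with respect to $A$ are then
$(N\fp+1)$-regular. Functions on such a graph are the
$\Gamma(\fa)$-invariant functions on the tree. By \eqref{level} these
are invariant under $\Gamma_{\{\fp\}}(\fa\fc)$, so the graph is
Ramanujan by Theorem~\ref{ramanujan}.
\end{proof}

\begin{rmk}
The factor $\beta$, present here and in \cite{MY}, cannot always be
avoided. Take $(d,D)=(49,43)$ and $\fp=p\fo$, where $p$ is any of the
infinitely many primes that are inert in $K$ and nonsquare modulo $43$.
Since $w=2$, a simply transitive congruence subgroup of
$\Gamma_{\{\fp\}}$ would be the kernel of a quadratic character $\chi$
that is nontrivial on $\fO^1$. By strong approximation
\cite[Chapter 28]{Voi}, the restriction of $\chi$ to $\fO[1/\fp]^1$
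extends continuously to $\prod_{\fq\neq\fp}\fO_\fq^1$. The split
factors $\SL_2(\fo_\fq)$ are perfect, as $N\fq\geq7$. So this
restriction is the quadratic character of the norm one group
$\mu_{44}\leq\bF_{43^2}^\times$ at $\fr$. Choose $\alpha\in\fO$ of
reduced norm $p$. Its residue $a\in\bF_{43^2}$ is a nonsquare, so the
residue $a^{-42}$ of $\alpha^2/p$ is a nonsquare in $\mu_{44}$. This
gives $\chi(\alpha)^2=-1$, a contradiction.
\end{rmk}

\appendix

\section{Class number one table}\label{app}

The first three columns of Table~\ref{list} are the entries of level
one in the class number one list of \cite{KV}. When two primes ramify,
$D$ is written as the product of their norms. The columns $\Phi$ and
$\lfloor b_K\rfloor$ are evaluated from their definitions, and the last
two columns are established in Lemma~\ref{orders}.

\begin{table}[ht]
\caption{Maximal orders of class number one.}\label{list}
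\begin{tabular}{rrllrrl}
\toprule
$n$ & $d$ & $D$ & $\Phi$ & $\lfloor b_K\rfloor$ & $c$ & $w$\\
\midrule
1 & 1 & $2,3,5,7,13$ & $1,2,4,6,12$ & 19 & 12 & $12,6,3,2,1$\\
\midrule
2 & 5 & $1,\ 4\cdot5,\ 4\cdot11$ & $1,12,30$ & 69 & 60 & $60,5,2$\\
  & 8 & $1,\ 2\cdot7,\ 2\cdot9,\ 2\cdot25$ & $1,6,8,24$ & 34 & 24
      & $24,4,3,1$\\
  & 13 & $1,\ 3\cdot4$ & $1,6$ & 16 & 12 & $12,2$\\
  & 17 & $1$ & $1$ & 11 & 6 & $6$\\
\midrule
3 & 49 & $7,8,13,29,43$ & $6,7,12,28,42$ & 89 & 84 & $14,12,7,3,2$\\
  & 81 & $3,19,37$ & $2,18,36$ & 42 & 36 & $18,2,1$\\
  & 148 & $2,5,13$ & $1,4,12$ & 17 & 12 & $12,3,1$\\
  & 169 & $5,13$ & $4,12$ & 14 & 12 & $3,1$\\
  & 316 & $2$ & $1$ & 5 & 3 & $3$\\
  & 321 & $3$ & $2$ & 5 & 4 & $2$\\
\midrule
4 & 725 & $1$ & $1$ & 62 & 60 & $60$\\
  & 1957 & $1$ & $1$ & 14 & 12 & $12$\\
  & 2777 & $1$ & $1$ & 8 & 6 & $6$\\
\midrule
5 & 24217 & $5$ & $4$ & 12 & 12 & $3$\\
\bottomrule
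\end{tabular}
\end{table}

We also record the facts about these fields that were used above. The
primes $11,7,3,2$ split in the quadratic fields with $d=5,8,13,17$,
respectively, and $2$ is inert for $d=13$. The field with $d=49$ is
$\bQ(\cos(2\pi/7))$, in which $7$ is totally ramified and $2,3$ are
inert. The field with $d=81$ is $\bQ(\cos(2\pi/9))$, in which $2$ is
inert. Four further fields are generated by a root $\theta$ of the
following polynomials $f$:
\[
\begin{array}{r@{\qquad}l@{\qquad}l}
d=148: & x^3-x^2-3x+1, & f(-2)=-5,\\
d=725: & x^4-x^3-3x^2+x+1, & f(-2)=11,\\
d=1957: & x^4-4x^2-x+1, & f(1)=-3,\\
d=2777: & x^4-x^3-4x^2+x+2, & f(0)=2.
\end{array}
\]
Since $N_{K/\bQ}(t-\theta)=f(t)$, the displayed values give primes of
norm $5$, $11$, $3$ and $2$. For $d=725$ and $1957$, the polynomial $f$
is irreducible modulo $2$, so $2$ is inert. For $d=725$, the element
$y=\theta-\theta^{-1}$ satisfies $y^2=y+1$, so $\sqrt5\in K$.

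\end{document}
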